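\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\H}{\mathbf{H}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\z}{\hat{\mathbf{z}}}
\newcommand{\N}{\mathcal{N}}
\begin{document}
\title{The Coaxial SNOM Probe: An exact limit to the loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we ask what should be placed inside the narrow bore of a
Scanning Near-field Optical Microscope (SNOM) probe to carry light along it
with the least loss. Ward and Pendry found numerically that a central wire
is a great improvement on an empty bore. We optimise over every three
dimensional arrangement of a lossy metal and lossless dielectrics within a
perfectly conducting circular wall. For a bore much narrower than the
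wavelength we find the least attenuation constant exactly, at any ratio of
radius to skin depth. It is approached by a coaxial line whose core is made
of transposed tubes.

We also compare this design with the best solid wire. Its advantage grows
without limit as the bore radius $a$ becomes large compared with the skin
depth. Far below the skin depth a solid wire of radius $a/\sqrt e$ is
asymptotically optimal, even when the wall is itself made of the lossy metal.
\end{abstract}

\section{Introduction}

A near-field microscope pays for its resolution in light. It escapes the
diffraction limit by illuminating the sample through an opening much smaller
than the wavelength~\cite{Pohl}. But a hollow metal guide of that size is far
below cut-off, and the field dies away within a distance comparable to its
radius.

A coaxial guide has no cut-off, and was proposed as a remedy early
on~\cite{Fee,Fischer}. Ward and Pendry~\cite{WP} tested the idea with a
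transfer matrix calculation for an aluminium coated tip. At aperture radii of
25--35nm a central wire raised the transmission by one to two orders of
magnitude without spoiling the resolution. They identified absorption in the
wire as the price to be paid, and suggested that the wire must be thicker than
the skin depth. Later work has shown that thinner conductors continue to
guide~\cite{Baba,Stockman,Rusina}, the inertia of the electrons supplying the
inductance~\cite{Staff}.

A single wire is only one of the things we might put in the bore. We could try
several wires, a helix, a chain of resonators or a metamaterial. Cable
engineers have long faced the same choice. Solid coaxial lines were analysed
by Schelkunoff~\cite{Schel}, and their loss can be reduced by laminating the
conductors~\cite{Clog,Morgan} or by transposing them in the manner of litz
wire~\cite{three}. Such studies optimise within a chosen family of designs.
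There are also general bounds. Arbabi {\it et al.}~\cite{Arbabi} bound the
loss of a guided mode in terms of its size and a material figure of merit.
Cang and Wang~\cite{Cang} bound the decay of near-field patterns in lossy
composites, sharply for several classes of lens. As far as we know, none of
this work determines the least loss possible in a given bore.

Here we determine it for a narrow circular bore with a perfectly conducting
wall. The least attenuation constant is
\begin{equation}
\kappa_*=k\sin\delta\;\frac{J_0(x)}{J_1(x)}\;
\frac{1}{\left|e^{i\delta}+s^2b^2/x^2\right|}.
\label{eq:main}
\end{equation}
In this formula $k$ is the wavenumber in the dielectric, $\delta$ is the loss
angle of the metal and $s$ is the bore radius in skin depths. The number $x$
and the relative core radius $b$ are fixed in section~\ref{sec:form}. We
prove from Maxwell's equations that, as $ka\to0$, no filling does better than
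(\ref{eq:main}) and that a transposed coaxial core comes arbitrarily close.
The coaxial line and transposition are old ideas. What is new is the exact
limit, and the proof that no other structure can beat them.

\section{A geometry-free approach}

We take the bore radius as our unit of length, and a time dependence
$e^{-i\omega t}$. Permittivities are measured relative to the lowest index
dielectric available, and $k$ is the wavenumber in that medium. A
\textit{filling} is any measurable division of the bore $r<1$ into a metal
region $m$ and a dielectric region $d$, with
\[
\varepsilon=\varepsilon_m=-|\varepsilon_m|e^{-i\delta}\ \text{ in } m,
\qquad 1\le\varepsilon(\mathbf r)\le\varepsilon_1\ \text{ in } d .
\]
All materials are non-magnetic. We allow $0<\delta\le\pi/2$, so that both
optical metals (small $\delta$) and ordinary conductors ($\delta=\pi/2$) are
included. The filling need have no symmetry and no smallest feature, and its
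metal may touch the wall. Until section~\ref{sec:wall} the wall is a perfect
conductor.

The bore radius in skin depths is $s=k|\varepsilon_m|^{1/2}$. We shall let
$k\to0$ with $s$, $\delta$ and $\varepsilon_1$ fixed, allowing the filling to
change with $k$. Notice that this is not the electrostatic limit: the skin
effect and the magnetic energy are both retained. With a suitable unit for
$\H$, Maxwell's equations are
\begin{equation}
\nabla\times\E=ik\H,\qquad \nabla\times\H=\J,\qquad
\E=-ik\zeta\J,\qquad \zeta=-\frac{1}{k^2\varepsilon}.
\label{eq:max}
\end{equation}
Here $\J$ includes the displacement current, and $\zeta=e^{i\delta}/s^2$ in
the metal. We write $\langle f,g\rangle=\int f\cdot\bar g$. Subscripts $m$ and
$d$ on a norm restrict the integral to that region, and $t$ denotes
transverse components.

The magnetic energy is described by the inverse $G$ of the vector Laplacian
of the empty tube, with $\mathbf n\times\A=0$ and $\nabla\cdot\A=0$ at the
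wall. This Laplacian has the quadratic form
$Q(\A)=\|\nabla\times\A\|^2+\|\nabla\cdot\A\|^2$ and separates as
$\Lambda-\partial_z^2$. On $A_z$, $\Lambda$ is the Dirichlet Laplacian of the
disc. On $\A_t$ its eigenvalues are the squares of the TE and TM cut-off
wavenumbers. Thus $\Lambda\ge\lambda=(1.8412\ldots)^2$, and since
$G\le\Lambda^{-1}$,
\begin{equation}
\langle G\jj,\jj\rangle\le M+\|\jj_t\|^2/\lambda,\qquad
M=\|\nabla_tv\|^2=\langle v,j_z\rangle\le\|j_z\|^2/\lambda .
\label{eq:G}
\end{equation}
Here $v$ solves $-\nabla_t^2v=j_z$ in each cross-section and vanishes at the
wall.

To measure decay we use exponential weights, as in the method of Combes and
Thomas~\cite{CT}. Let $\phi(z)$ be bounded above, with
$|\phi'|\le\kappa\le1$. Conjugating by $e^\phi$ changes the term
$\langle\partial_z\A,\partial_z\A'\rangle$ of $Q$ into
$\langle(\partial_z-\phi')\A,(\partial_z+\phi')\A'\rangle$. The new form
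differs from $Q$ by a relative amount $O(\kappa)$, and its real part is at
least $(1-1/\lambda)Q$. So $G$, with or without a curl on either side, is
bounded in the weighted norm, and
\begin{equation}
\|e^\phi G\J-Ge^\phi\J\|\le C\kappa\|e^\phi\J\| .
\label{eq:weight}
\end{equation}

How can we say anything about every filling at once? The complex Poynting
theorem relates the decay rate to the stored energy divided by the flux. A
rotation in the complex plane makes the metal and the dielectric contribute
with the same sign~\cite{CG,Cang}. What remains is to find how much flux a
given energy can support. This turns out to be a scalar problem in a single
cross-section, and we can solve it exactly.

\section{Details of the argument}

\subsection{An analytic form for the optimum}
\label{sec:form}

For $0<x\le1.23$ define
\begin{equation}
\rho=\frac{J_1(x)}{J_0(x)},\quad \ell=\frac{\rho}{x(1+\rho^2)},\quad
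b=e^{-\ell},\quad \mu=\frac{b^2}{x^2},\quad
\gamma=\frac{\mu\rho^2}{1+\rho^2}.
\label{eq:par}
\end{equation}
We choose $x$ to satisfy
\begin{equation}
\frac{1+\rho^2}{4\ell}=\operatorname{Re}\frac{y}{y+e^{i\delta}},
\qquad y=s^2\mu,
\label{eq:x}
\end{equation}
and put $\theta=\arg(y+e^{i\delta})$. Then (\ref{eq:main}) reads
$\kappa_*=k\sin\theta/\rho$, and
\begin{equation}
\sin(\delta-\theta)=y\sin\theta .
\label{eq:theta}
\end{equation}

We must check that (\ref{eq:x}) has exactly one root. The expansion
$\rho=\sum_n2x/(z_n^2-x^2)$ over the positive zeros of $J_0$ shows that
$\rho'>0$ and $\rho/x\ge\frac12$. Bessel's equation gives
$\rho'=1+\rho^2-\rho/x=(1+\rho^2)(1-\ell)$, so $\ell<1$. Writing $\vartheta$
for the left side of (\ref{eq:x}), we find
\[
x\ell'=\frac{1-\rho^2-2\ell}{1+\rho^2},\quad
\frac{x\mu'}{\mu}=-\frac{4(1-\ell)}{1+\rho^2},\quad
\frac{x\vartheta'}{\vartheta}=1-\frac{(1-\ell)(1-3\rho^2)}{\rho/x}.
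\]
Since $2\ell\ge1/(1+\rho^2)$, we have $1-\rho^2<2\ell$ and
$(1-\ell)(1-3\rho^2)<\frac12$. Hence $\ell$ and $\mu$ decrease, while
$\vartheta$ increases from $\frac12$. At $x=1.23$ the power series give
$J_0=0.65607$ and $J_1=0.50580$, so that $\vartheta=1.014$, $b=0.675$ and
$\mu=0.301$. The right side of (\ref{eq:x}) is
\[
\frac12+\frac{y^2-1}{2(y^2+2y\cos\delta+1)},
\]
which increases with $y$ and therefore falls from 1 as $x$ increases from 0.
So there is a unique root. Moreover
\begin{equation}
0.60<b<0.68,\qquad \mu>0.3>1/\lambda=0.295 .
\label{eq:margin}
\end{equation}
The last inequality holds by a narrow margin but is essential. It is the
reason why coils and other transverse currents cannot reduce the loss.

\subsection{An inequality for the cross-section}

\begin{lemma}\label{lem:disc}
Let $0<x\le1.23$. For any measurable division of the unit disc into $m$ and
$d$, and any $w\in H^1$ vanishing at $r=1$,
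\[
\|w\|_m^2\le\mu\|\nabla_tw\|_m^2+\gamma\|\nabla_tw\|_d^2 .
\]
\end{lemma}

\begin{proof}
We use an auxiliary vector field, a classical device for
membranes~\cite{Hersch}. Put
\[
h(r)=\sqrt\mu\,\frac{J_1(r/\sqrt\mu)}{J_0(r/\sqrt\mu)}\quad(r\le b),\qquad
h(r)=\frac{\gamma}{r\ln(1/r)}\quad(b\le r<1).
\]
By (\ref{eq:par}) both expressions equal $\rho\sqrt\mu$ at $r=b$. Both
increase with $r$, the second because $b>1/e$. The divergence of
$h\hat{\mathbf r}$ is $1+h^2/\mu$ for $r<b$ and $h^2/\gamma$ for $r>b$. These
two quantities satisfy $h^2/\gamma-(1+h^2/\mu)=h^2/(\mu\rho^2)-1$, which
changes sign at $r=b$. So everywhere
\[
\nabla_t\cdot(h\hat{\mathbf r})=\max\{1+h^2/\mu,\;h^2/\gamma\}.
\]
Let $\sigma=\mu$ in $m$ and $\sigma=\gamma$ in $d$. For smooth $w$ of compact
support,
\[
\int|w|^2\,\nabla_t\cdot(h\hat{\mathbf r})
=-2\operatorname{Re}\int h\bar w\,\partial_rw
\le\int\sigma|\nabla_tw|^2+\int\frac{h^2}{\sigma}|w|^2 .
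\]
Now $\nabla_t\cdot(h\hat{\mathbf r})-h^2/\sigma$ is at least 1 in $m$ and at
least 0 in $d$. This proves the inequality, which extends to all $w$ by
density.
\end{proof}

\subsection{Long waves on a periodic core}

To test a design we need the telegrapher's relation, in a form valid for a
three dimensional core. Let the metal have period $p$, and identify $z$ with
$z+p$. Suppose that $m$ is then a connected Lipschitz domain which keeps clear
of the wall and can carry a net axial current. Let $\varepsilon=1$ elsewhere.

Let $V$ be the space of square integrable, divergence-free currents in $m$
with no flow through its surface. Let $V_0$ be the subspace with no net axial
current. On one period define the bilinear form
\[
Z(\jj,\jj')=\int\left(s^{-2}e^{i\delta}\,\jj\cdot\jj'+G\jj\cdot\jj'\right).
\]
It satisfies
\begin{equation}
\operatorname{Re}\,[e^{-i\delta/2}Z(\jj,\bar\jj)]
\ge s^{-2}\cos(\delta/2)\|\jj\|^2 .
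\label{eq:coer}
\end{equation}
So there is a unique $\jj\in V$ with unit net current and $Z(\jj,\jj')=0$ for
all $\jj'\in V_0$. Put $\mathcal Z=Z(\jj,\jj)/p$. This is non-zero, since
$Z(\jj,\jj)=Z(\jj,\bar\jj)$. Let $\mathcal C$ be the electrostatic capacity
between $m$ and the wall, per unit length.

\begin{lemma}\label{lem:long}
For a fixed core of this kind and all small $k$ there is a Bloch mode whose
wavenumber $\beta$ satisfies $\beta/k\to(\mathcal{CZ})^{1/2}$ as $k\to0$.
\end{lemma}

\begin{proof}
Let $G_k$ and $D_k$ be the vector and scalar Dirichlet Green's operators of
$-\nabla^2-k^2$ in the empty tube. The polarisation current $\mathbf P$ in the
metal produces the field
$\E=ik(G_k\mathbf P+k^{-2}\nabla D_k\nabla\cdot\mathbf P)$. Maxwell's equations
are therefore satisfied if, in $m$,
\[
(k^2+s^2e^{-i\delta})^{-1}\mathbf P+G_k\mathbf P
+k^{-2}\nabla D_k\nabla\cdot\mathbf P=0 .
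\]
Write $\mathbf P=e^{iknz}(\jj_0+k\jj_1)$ with $\jj_0\in V$ and $\jj_1$ in the
orthogonal complement $V^\perp=\nabla H^1(m)$. Test the equation with
$e^{-iknz}(\jj_0'+k\jj_1')$. The factor $k^{-2}$ cancels, leaving a bounded
bilinear form which is analytic in $(k,n)$ near $k=0$. At $k=0$ it is
\[
Z(\jj_0,\jj_0')-\int\varrho'D_0\varrho,\qquad
\varrho=\nabla\cdot\jj_1+inj_{0z},\quad
\varrho'=\nabla\cdot\jj_1'-inj_{0z}',
\]
where the divergences include surface charges.

Because $m$ is connected, the divergence maps $V^\perp$ isomorphically onto
the neutral charge distributions in the dual of $H^1(m)$. The Coulomb energy
is an equivalent squared norm on these, by the extension theorem for Lipschitz
domains. On $V_0\oplus V^\perp$ we may thus use $(\jj_0,\varrho)$ as
independent variables. The form then splits into two parts, each of them
invertible. It remains invertible on this subspace for small $k$.

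The subspace has codimension one, so eliminating it leaves one analytic
equation for $n$. At $k=0$ and unit current, $\varrho$ and $\varrho'$ have
total charges $inp$ and $-inp$. The stationary value of the Coulomb term is
their product divided by the capacity $p\,\mathcal C$. The equation is
therefore $p(\mathcal Z-n^2/\mathcal C)=0$. Its roots are simple, and persist
for small $k$ by the implicit function theorem.
\end{proof}

\section{Results}

Our first result is that no filling, periodic or not, can slow the decay of
the field beyond $\kappa_*$. Let $W(z)$ be the integral of $|\E|^2+|\H|^2$
over the part of the bore between $z$ and $z+1$.

\begin{theorem}\label{th:floor}
There are constants $C_0$ and $k_0>0$, depending only on $s$, $\delta$ and
$\varepsilon_1$, with the following property. Let $k<k_0$ and
$\kappa=\kappa_*(1-C_0k)$. For every filling, every finite energy solution of
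Maxwell's equations in $0<z<L$ satisfies
\begin{equation}
W(z)\le C\left[e^{-2\kappa z}W(0)+e^{-2\kappa(L-z)}W(L-1)\right],
\qquad 1\le z\le L-2,
\label{eq:decay}
\end{equation}
where $C$ is independent of the filling and of $L$. In particular, every Bloch
mode of every periodic filling has $|\operatorname{Im}\beta|\ge\kappa$.
\end{theorem}

\begin{proof}
We first turn the two ends into sources. Let $\chi(z)$ rise linearly from 0 to
1 on $(0,1)$, fall back to 0 on $(L-1,L)$, and equal 1 in between. Put
$\tilde\J=\nabla\times(\chi\H)$ and decompose $\chi\E=ik(\A-\nabla U)$, with
$U=0$ at the wall and $\nabla\cdot\A=0$. Then
$\nabla\times\A=\chi\H+\chi'\z\times\E/ik$. Hence $\A=G\tilde\J+\mathbf R$,
where $\mathbf R=G\,\nabla\times(\chi'\z\times\E/ik)$ in the weak sense.
Equation (\ref{eq:max}) becomes
\begin{equation}
\zeta\tilde\J+G\tilde\J-\nabla U=\mathbf F,\qquad \nabla\cdot\tilde\J=0,
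\qquad \mathbf F=\zeta\chi'\z\times\H-\mathbf R .
\label{eq:source}
\end{equation}
Fix $z_0$, take $\phi=-\kappa|z-z_0|$, and define
\[
\jj=e^\phi\tilde\J,\quad u=ke^\phi U,\quad \mathbf f=e^\phi\mathbf F,\quad
X=\int_d|\zeta||\jj|^2,\quad \N^2=X+\|\jj\|_m^2 .
\]
By the weighted bounds on $G$, both $\|\mathbf f\|^2$ and
$\|e^\phi\nabla\times\mathbf R\|^2$ are bounded by the right side of
(\ref{eq:decay}) at $z=z_0$. Away from the ends $\E=-ik\zeta\tilde\J$ and
$\H=\nabla\times(G\tilde\J+\mathbf R)$. So (\ref{eq:decay}) will follow if we
show that $\N\le\|\mathbf f\|/k$.

Suppose instead that $\|\mathbf f\|<k\N$. In what follows the error constants
depend only on $s$, $\delta$ and $\varepsilon_1$. The definition of $X$ gives
$\|\jj\|_d=O(k\N)$. The transverse part of (\ref{eq:source}) gives
\begin{equation}
\|\nabla_tu\|_d\le\sqrt X+O(k\N),\qquad \|\nabla_tu\|_m=O(k\N).
\label{eq:u}
\end{equation}

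Next we form the power balance. Take the inner product of (\ref{eq:source})
with $e^{2\phi}\tilde\J$, integrate the term in $U$ by parts, and use
(\ref{eq:weight}):
\[
s^{-2}e^{i\delta}\|\jj\|_m^2-X+\langle G\jj,\jj\rangle
=-\frac2k\langle\phi'u,j_z\rangle+O(k\N^2).
\]
Multiply by $e^{-i\theta}$ and take the imaginary part. By (\ref{eq:theta})
and (\ref{eq:G}),
\begin{equation}
B\sin\theta\le\frac{2\kappa}{k}S+O(k\N^2),
\label{eq:balance}
\end{equation}
where
\[
B=X+\mu\|\jj\|_m^2-M-\frac{\|\jj_t\|_m^2}{\lambda},\qquad
S=\int dz\left|\int u\bar\jmath_z\,d^2r\right| .
\]
By (\ref{eq:G}) and (\ref{eq:margin}), $B\ge c\N^2$ for small $k$, with a
fixed $c>0$.

It remains to bound the flux $S$. Choose $\eta(z)$ of modulus one so that
$\eta\int u\bar\jmath_z\,d^2r\ge0$, and put $w=\eta u/\rho+v$. Then
$\langle w,j_z\rangle=S/\rho+M$. The Cauchy--Schwarz inequality gives
\[
\gamma|\nabla_tw|^2\le\gamma(1+\rho^{-2})
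\left(|\nabla_tu|^2+|\nabla_tv|^2\right),
\qquad \gamma(1+\rho^{-2})=\mu .
\]
We use this in $d$. In $m$, (\ref{eq:u}) shows that $\nabla_tw$ differs from
$\nabla_tv$ by $O(k\N)$ in norm. Applying Lemma~\ref{lem:disc} in each
cross-section,
\[
\|w\|_m^2\le\mu(X+M)+O(k\N^2).
\]
Also $\|w\|=O(\N)$ by Poincar\'e's inequality, so the dielectric contributes
only $O(k\N^2)$ to $\langle w,j_z\rangle$. Therefore
\[
2(S/\rho+M)\le\|w\|_m^2/\mu+\mu\|j_z\|_m^2+O(k\N^2)
\le X+M+\mu\|j_z\|_m^2+O(k\N^2).
\]
Since $\mu>1/\lambda$, this gives $2S\le\rho B+O(k\N^2)$. Substituting in
(\ref{eq:balance}),
\[
C_0k\sin\theta\;B=(\sin\theta-\kappa\rho/k)B\le O(k\N^2).
\]
For sufficiently large $C_0$ this contradicts $B\ge c\N^2$, which proves
(\ref{eq:decay}). For a Bloch mode, apply (\ref{eq:decay}) across one period
near $z=L/2$ and let $L\to\infty$.
\end{proof}

Nothing was assumed about what lies beyond the ends, so the theorem also
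limits the transmission of a real probe with a straight narrow section.
Suppose that $W(0)\le Q_1P_{\rm in}$ and $W(L-1)\le Q_2P_{\rm out}$, where
$P_{\rm in}$ and $P_{\rm out}$ are the net powers entering and leaving and
$Q_1,Q_2\ge1$. Passivity gives $P_{\rm out}\le W(z)$. Choose the largest
$z\le L-2$ for which the second term of (\ref{eq:decay}) is guaranteed to be at
most $P_{\rm out}/2$. If there is no such $z\ge1$, use
$P_{\rm out}\le P_{\rm in}$ instead. In either case
\[
P_{\rm out}/P_{\rm in}\le C'Q_1Q_2\,e^{-2\kappa L}.
\]
Resonant matching at the ends can alter the prefactor but not the exponent.

\subsection{Improving the design: Transposed cores}

The proof of Lemma~\ref{lem:disc} tells us what to aim for. We want a core of
radius $b$, all at one potential, carrying a current proportional to
$J_0(r/\sqrt\mu)$. This is largest on the axis, whereas the skin effect drives
the current in a solid wire outwards. We can enforce the profile by
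transposition.

Choose $0=r_0<r_1<\dots<r_N=b$ so that each annulus carries a fraction $1/N$
of the desired current. Let the $i$th tube of metal occupy
$r_{i-1}+\tau<r<r_i$ and $0\le z\le p-1$, where $\tau$ is a small insulating
gap. In the junction $p-1<z<p$ each tube ends in a short stub. A wire joins the
stub of tube $i$ to a stub of tube $i+1$ in the next period, with tube $N$
joined to tube 1. The wires lie within $r<b$ and do not touch one another, and
the junction is the same for every $p$. With $z$ taken modulo $p$ the metal is
a single loop. Any current in $V$ is thus shared equally among the tubes.

\begin{theorem}\label{th:design}
Given $s$, $\delta$ and $\epsilon>0$, we can choose $N$, $\tau$ and $p$ so
that, for all small $k$, this core has a Bloch mode with
$|\beta/k-e^{i\theta}/\rho|<\epsilon$. Consequently the infimum of
$|\operatorname{Im}\beta|$ over all periodic fillings is $\kappa_*(1+o(1))$ as
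$k\to0$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:long}. The metal lies within $r\le b$, and reaches
$r=b$ all along the straight part. Dirichlet's principle gives
$(1-1/p)\,2\pi/\ell\le\mathcal C\le2\pi/\ell$.

Let $j^\infty(r)$ be uniform in each tube, with current $1/N$ per tube, and
let $v^\infty$ be its potential as in (\ref{eq:G}). Let $\jj^0\in V$ equal
$j^\infty\z$ on the straight part, with a fixed real continuation through the
junction. Such a continuation is obtained by solving a Neumann problem in each
connector. Then $\jj^0-j^\infty\z$ and $G\jj^0-v^\infty\z$ have norms bounded
independently of $p$.

A current $\jj'\in V_0$ has no net flux through any section of any tube. In
$Z(\jj^0,\jj')$ we may therefore subtract a constant from
$s^{-2}e^{i\delta}j^\infty+v^\infty$ on each tube. Let $\Delta$ be the greatest
tube width, and take $\tau$ less than half of every $r_i-r_{i-1}$. Then
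$j^\infty$ and $\nabla_tv^\infty$ are bounded uniformly in $N$ and $\tau$, so
\[
|Z(\jj^0,\jj')|\le K\|\jj'\|,\qquad K=C\Delta\sqrt p+C_{N,\tau}.
\]
The true current is $\jj^0+\jj'$ for some $\jj'\in V_0$, and
(\ref{eq:coer}) gives $\|\jj'\|\le CK$. Hence
$|p\mathcal Z-Z(\jj^0,\jj^0)|=|Z(\jj^0,\jj')|\le CK^2$. As $p\to\infty$,
\[
\mathcal Z=\int\left(s^{-2}e^{i\delta}(j^\infty)^2+v^\infty j^\infty\right)d^2r
+O(\Delta^2)+o(1).
\]

Now let $\tau\to0$ and then $N\to\infty$. Then $\Delta\to0$, and $j^\infty$
converges in the mean square to the desired profile $j$, normalised to unit
current. For this profile the standard integrals of $rJ_0^2$ and $rJ_1^2$ give
\[
2\pi\!\int j^2\,d^2r=\frac{1+\rho^2}{2\mu\rho^2},\qquad
2\pi\!\int vj\,d^2r=\ell+(1-2\ell)\frac{1+\rho^2}{2\rho^2}
=\frac{1+\rho^2}{2\rho^2}-\frac{\ell}{\rho^2}.
\]
Therefore
\[
\mathcal{CZ}\to\frac1{\rho^2}\left[\frac{1+\rho^2}{2\ell}\,
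\frac{y+e^{i\delta}}{y}-1\right]
=\frac{2e^{i\theta}\cos\theta-1}{\rho^2}=\frac{e^{2i\theta}}{\rho^2},
\]
where we have used (\ref{eq:x}). The last assertion follows on combining this
with Theorem~\ref{th:floor}.
\end{proof}

\subsection{Comparison with a solid wire}

Formula (\ref{eq:main}) has two simple limits. As $s\to0$ the root of
(\ref{eq:x}) must tend to 0, since otherwise the right side would vanish. Then
$y\to1$, $\theta\to\delta/2$ and $x\sim s/\sqrt e$. As $s\to\infty$ the right
side tends to 1, which gives $x\to1.220$ and $\rho\mu\to0.232$. Restoring the
radius $a$,
\begin{align}
\kappa_*&\sim\frac{2\sqrt e}{a}\,\frac{\sin(\delta/2)}{|\varepsilon_m|^{1/2}},
& b&\to e^{-1/2} &&(s\to0), \label{eq:small}\\
\kappa_*&\sim4.31\,\frac{k\sin\delta}{s^2},
& b&\to0.674 &&(s\to\infty). \label{eq:large}
\end{align}
The skin depth marks a crossover between these two laws, and is not a
threshold for guiding.

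For a solid wire of any radius $b$ the current is proportional to $I_0(qr)$,
where $q=se^{-i\delta/2}$. Lemma~\ref{lem:long} then gives the familiar result
\begin{equation}
\frac{\beta^2}{k^2}\to1+\frac{\Psi(qb)}{\ln(1/b)},\qquad
\Psi(t)=\frac{I_0(t)}{tI_1(t)} .
\label{eq:solid}
\end{equation}
For small $s$ we have $\Psi\sim2/(qb)^2$, and the choice $b=e^{-1/2}$
reproduces (\ref{eq:small}). In this regime the plain coaxial line is
asymptotically the best of all structures.

For large $s$ it is not. Along the ray $t=qb$, the partial fraction expansion
of $\Psi$ and its two limiting forms show that $\arg\Psi$ lies between a
positive constant and $\delta$, and that $|t\Psi|$ is bounded below. To have
$\operatorname{Im}\beta/k=O(1/s)$ we must therefore keep $b\ln(1/b)$ away from
zero. Then $\Psi\sim1/qb$ uniformly, and the least attenuation is
asymptotically $ek\sin(\delta/2)/2s$, at $b=1/e$. The ratio of this to
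(\ref{eq:large}) is $0.158\,s/\cos(\delta/2)$, which is unbounded.

We can also compare the established low-loss cables in the same sleeve. An
ideal uniform Clogston laminate~\cite{Clog,Morgan} with metal fraction $f$ has
$\beta^2/k^2=[1+(2.405)^2e^{i\delta}/fs^2]/(1-f)$. At best, with $f=2/3$, this
gives 7.51 in place of the 4.31 in (\ref{eq:large}). A transposed core with
uniform current has $\beta^2/k^2=1+[\frac14+2e^{i\delta}/s^2b^2]/\ln(1/b)$,
which gives 4.36. So the Bessel profile adds only the last one per cent, and
Theorem~\ref{th:floor} shows that there is nothing further to be had.

\subsection{A wall of real metal}
\label{sec:wall}

A real probe has a lossy wall. Far below the skin depth this does not change
the answer.

\begin{theorem}\label{th:wall}
Let the metal $\varepsilon_m$ fill the region $r>1$. Let $\kappa_{\min}$ be
the infimum of $|\operatorname{Im}\beta|$ over all periodic fillings and all
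Bloch modes with finite energy per period. The upper and lower limits of
$\kappa_{\min}/k$ as $k\to0$ are both
\[
\frac{2\sqrt e}{s}\sin\frac\delta2\left[1+O\!\left(\frac1{\ln(1/s)}\right)\right]
\qquad(s\to0),
\]
and a solid wire with $b=e^{-1/2}$ achieves this value.
\end{theorem}

\begin{proof}
For a solid wire the exact dispersion relation is known~\cite{Schel,Rusina}.
As $k\to0$ it reduces to (\ref{eq:solid}) with $K_0(q)/qK_1(q)$ added to
$\Psi$, and the root is simple. The extra term is only $O(\ln(1/s))$, against
$2/(qb)^2$. This gives the upper bound.

For the lower bound we may assume $\operatorname{Im}\beta=\nu k$ with
$0\le\nu\le4/s$. From now on $\E$, $\H$ and $\J$ denote the fields multiplied
by $e^{\nu kz}$. Integrals run over one period, and $m$ includes the wall. Put
\[
X=\int_d\varepsilon|\E|^2,\quad Y=|\varepsilon_m|\,\|\E\|_m^2,\quad
M=\|\H\|^2,\quad \N^2=X+Y+M .
\]
Then $\|\J\|_m=s\sqrt Y$, while $\|\E\|_m$ and $\|\J\|_d$ are $O(k\N)$. The
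constants in $O(k)$ may depend on $s$. With $S=\int(\bar\E\times\H)_z$,
Poynting's theorem gives $|e^{i\delta}Y-X+M|=2\nu|S|$. Rotating by
$e^{-i\delta/2}$,
\begin{equation}
(X+Y-M)\sin(\delta/2)\le2\nu|S| .
\label{eq:poy}
\end{equation}

Consider first the flux. In each cross-section $\nabla_t\times\E_t=ikH_z$. So
on the disc $r<2$ we have $\E_t=-\nabla_tu_1$, up to an error $O(k\N)$ in norm.
On the annulus $1<r<2$, $\nabla_tu_1$ is itself $O(k\N)$. Extend $u_1$ from the
annulus into the bore with a gradient of the same order, and subtract this
extension from $u_1$. We obtain a function $u$ vanishing at $r=1$, with
$\E_t=-\nabla_tu+O(k\N)$ in the bore. The wall contributes $O(k\N^2)$ to $S$,
and integrating by parts gives $S=\int_{r<1}\bar uJ_z+O(k\N^2)$. For any fixed
$x$, Lemma~\ref{lem:disc} gives $\|u\|_m^2\le\gamma X+O(k\N^2)$. Hence
\begin{equation}
2|S|\le s\sqrt\gamma\,(X+Y)+O(\sqrt k\,\N^2).
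\label{eq:flux}
\end{equation}

Next we show that $M$ is small, using the duality argument of Aubin and
Nitsche. The equations for the curl and divergence of $\H$ give
$\|\nabla\H\|\le s\sqrt Y+O(k\N)$. Define
$\mathcal A(\H,\mathbf g)=\langle\nabla\H,\nabla\mathbf g\rangle
+q^2\langle\H,\mathbf g\rangle$. In the wall the unweighted field obeys the
Helmholtz equation. So $\mathcal A(\H,\mathbf g)=O(k\N)\|\mathbf g\|_{H^1}$
whenever $\mathbf g$ vanishes in the bore and has the same Bloch factor as
$\H$.

Now let $(-\nabla^2+\bar q^2)\mathbf g=s^2\H$ in all space. Since
$\operatorname{Re}q^2\ge0$, Fourier transformation gives
\[
\|\mathbf g\|+s^{-1}\|\nabla\mathbf g\|+s^{-2}\|\nabla\nabla\mathbf g\|
\le C\sqrt M .
\]
Regard $\mathbf g$ as a function of the two transverse co-ordinates with values
in $L^2(dz)$. Sobolev's inequalities bound its supremum by $Cs\sqrt M$, and the
$L^4$ norm of $\nabla\mathbf g$ by $Cs^{3/2}\sqrt M$. Let $\xi(r)$ equal 1 in
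the bore and fall linearly in $\ln r$ to 0 at $r=s^{-1/2}$. Then
$\int|\nabla\xi|^2d^2r=4\pi/\ln(1/s)$, and H\"older's inequality gives
\[
\|\nabla(\xi\mathbf g)\|+s\|\xi\mathbf g\|\le Cs\sqrt{M/\ln(1/s)} .
\]
As $(1-\xi)\mathbf g$ vanishes in the bore,
\[
s^2M=\mathcal A(\H,\mathbf g)=\mathcal A(\H,\xi\mathbf g)+O(k\N^2)
\le\frac{Cs^2(\sqrt{YM}+M)}{\sqrt{\ln(1/s)}}+O(k\N^2).
\]
For small $s$ it follows that $M\le CY/\ln(1/s)+O(k\N^2)$, with $C$
independent of $s$. Insert this and (\ref{eq:flux}) into (\ref{eq:poy}) and let
$k\to0$. Finally let $x\to0$, so that $\gamma\to1/4e$.
\end{proof}

\section{Conclusions and future work}

We have found the least attenuation that can be achieved in a narrow,
perfectly conducting circular bore by any arrangement of one metal and any
number of lossless dielectrics. The coaxial idea, which Ward and Pendry showed
to be better than a hollow tip, turns out to be the best possible once the core
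is transposed. Far below the skin depth a solid wire suffices, and the result
holds for a real metal wall as well.

The design rule hardly depends on the material: the core radius should be
between 0.60 and 0.68 of the bore radius. The 6.8nm wire of
reference~\cite{WP} is only 0.2 to 0.4 of the aperture radii used there, which
suggests that a much thicker wire is worth trying. This is only a guide, since
$ka$ is between about 0.3 and 0.7 for those apertures and we have not estimated
how small it must be for our limits to be accurate.

Several questions remain. We have assumed a local permittivity and a straight
bore, and have represented the resolution only through the bore radius. It
would be useful to extend the bound to steep tapers. With a real wall we know
the optimum only for small $s$. At large $s$ the loss in the wall would mask
the gain from the transposed core, unless the return current were also carried
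by a transposed lining. Finding the exact limit in that case seems a natural
next step.

\begin{thebibliography}{99}
\bibitem{Pohl} Pohl D W, Denk W, Lanz M, 1984, {\it Appl.\ Phys.\ Lett.}
{\bf 44} 651.
\bibitem{Fee} Fee M, Chu S, H\"ansch T W, 1989, {\it Optics Commun.}
{\bf 69} 219.
\bibitem{Fischer} Fischer U C, Zapletal M, 1992, {\it Ultramicroscopy}
{\bf 42} 393.
\bibitem{WP} Ward A J, Pendry J B, 1997, `The Theory of SNOM: A novel
approach', arXiv:cond-mat/9707025.
\bibitem{Baba} Babadjanyan A J, Margaryan N L, Nerkararyan Kh V, 2000,
{\it J.\ Appl.\ Phys.} {\bf 87} 3785.
\bibitem{Stockman} Stockman M I, 2004, {\it Phys.\ Rev.\ Lett.} {\bf 93}
137404.
\bibitem{Rusina} Rusina A, Durach M, Nelson K A, Stockman M I, 2008,
`Nanoconcentration of terahertz radiation in plasmonic waveguides',
arXiv:0808.1324.
\bibitem{Staff} Staffaroni M {\it et al.}, 2010, `Circuit analysis in
metal-optics', arXiv:1006.3126.
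\bibitem{Schel} Schelkunoff S A, 1934, {\it Bell Syst.\ Tech.\ J.} {\bf 13}
532.
\bibitem{Clog} Clogston A M, 1951, {\it Bell Syst.\ Tech.\ J.} {\bf 30} 491.
\bibitem{Morgan} Morgan S P, 1952, {\it Bell Syst.\ Tech.\ J.} {\bf 31} 883
and 1121.
\bibitem{three} `A three-conductor elementary Clogston coaxial transmission
line: calculation, fabrication and experiment', 1963, {\it Bell Syst.\ Tech.\
J.} {\bf 42} 2551.
\bibitem{Arbabi} Arbabi A, Arbabi E, Safavi-Naeini S, 2014, `A fundamental
limit on propagation loss of waveguides with subwavelength mode size',
arXiv:1411.4402.
\bibitem{Cang} Cang H, Wang Y, 2026, `A generalized Abbe theorem for optical
resolution', arXiv:2612.13888.
\bibitem{CT} Combes J M, Thomas L, 1973, {\it Commun.\ Math.\ Phys.} {\bf 34}
251.
\bibitem{CG} Cherkaev A V, Gibiansky L V, 1994, {\it J.\ Math.\ Phys.}
{\bf 35} 127.
\bibitem{Hersch} Hersch J, 1960, {\it Z.\ Angew.\ Math.\ Phys.} {\bf 11} 387.
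\end{thebibliography}
\end{document}
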